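\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Optimal upper bounds for the homogeneous Boltzmann equation with hard potential and measure initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_t$ be any conservative weak solution of the homogeneous Boltzmann equation without cutoff in dimension $d\ge2$, with hard potential $\gamma\in(0,1]$ and angular singularity $\nu\in(0,2)$. We assume only that $f_0$ has finite energy and is not a Dirac mass. We prove that $f_t$ has a smooth density which, as $t\to0$, is bounded by $Ct^{-d/\nu}$ if $f_0$ is not carried by a line, and by $Ct^{-(d+1)/\nu}|\log t|^{-1/\nu}$ if it is. These rates, and the corresponding ones for all derivatives, are attained whenever $f_0$ has an atom and moments of all orders. The bounds come with an exponential decay in velocity of optimal order, the Maxwellian case included.
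\end{abstract}

\section{Introduction and main results}

The object of this paper is the homogeneous Boltzmann equation on $\R^d$,
\begin{equation}\label{eq}
\partial_tf_t(v)=\int_{\R^d}da\int_0^{\pi/2}d\theta\,|v-a|^\gamma b(\theta)\,
\E\big(f_t(v')f_t(a')-f_t(v)f_t(a)\big).
\end{equation}
With $u=v-a$, $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$, the velocities after the collision are
\begin{equation}\label{coll}
v'=v-s_\theta^2u+s_\theta c_\theta|u|\,n,\qquad a'=v+a-v'.
\end{equation}
The vector $n$ is uniformly distributed on the unit sphere of $u^\perp$, and $\E$ is the expectation with respect to $n$. For $d=2$ this is the equation of \cite{BF,B}, with an even angular kernel. Our standing hypothesis is that $b$ is measurable and
\[
(H)\qquad d\ge2,\quad 0<\gamma\le1,\quad 0<\nu<2,\quad
c\,\theta^{-1-\nu}\le b(\theta)\le C\theta^{-1-\nu}.
\]
Set $\cK\phi(v,a)=\int b(\theta)\,\E(\phi(v')+\phi(a')-\phi(v)-\phi(a))\,d\theta$. A \emph{weak solution} is a family of probability measures $(f_t)_{t\ge0}$, with constant momentum and constant finite energy, such that for every $\phi\in C_b^2(\R^d)$
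\begin{equation}\label{weak}
\int\phi\,df_t=\int\phi\,df_0+\frac12\int_0^tds\iint|v-a|^\gamma\cK\phi(v,a)f_s(dv)f_s(da).
\end{equation}
It is understood that the double integral converges absolutely for almost every $s$ and is locally integrable in $s$. Such a solution exists for every $f_0$ with finite energy \cite{LM}. Uniqueness plays no role below. Dirac masses are stationary and we exclude them. After a translation and a dilation we may then assume
\begin{equation}\label{norm}
\int v\,f_t(dv)=0,\qquad\int|v|^2f_t(dv)=1 .
\end{equation}

Our starting point is a theorem of Bally \cite{B}, which builds on \cite{BF}. Suppose that $d=2$, that $b$ is smooth, that $\nu<\frac{\gamma}{4\gamma+9}$, and that $\int e^{|v|^\lambda}df_0<\infty$ for some $\lambda\in(\gamma,2)$. Then $f_t$ has a H\"older continuous density and, for $\lambda'<\lambda$ and small $t$,
\begin{equation}\label{bally}
f_t(v)\le Ct^{-\eta}e^{-|v|^{\lambda'}},
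\end{equation}
with an explicit exponent $\eta>156/\nu$. Our first aim is to remove these restrictions. Our second aim is to find the true size of both factors in (\ref{bally}).

We need some notation. We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\tau=\min\{t,1\}$, and we define
\begin{equation}\label{scales}
\eps_t=\begin{cases}\tau\log(e/\tau)&\text{if $f_0$ is carried by a line,}\\ 1&\text{otherwise,}\end{cases}
\qquad \ell_t=(\tau\eps_t)^{1/\nu},\qquad
\Theta_t=\frac{1}{\tau^{(d-1)/\nu}\,\ell_t}.
\end{equation}
We also set
\[
\lambda_*=\min\Big\{2,\frac{2\gamma}{2-\nu}\Big\}.
\]
The constants $C,c>0$ may depend on the parameters in $(H)$, on $f_0$, and on fixed quantities such as the order of a derivative or of a moment. Unless otherwise stated they do not depend on $t$.

\begin{theorem}\label{Upper}
Assume $(H)$ and let $(f_t)$ be a weak solution satisfying (\ref{norm}).

\textbf{A}. For every $t>0$ the measure $f_t$ has a density $f_t\in C^\infty(\R^d)$. For every integer $q\ge0$,
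\begin{equation}\label{upA}
|\nabla^qf_t(v)|\le C\,\Theta_t\,\ell_t^{-q}\exp\big(-c(\tau^{1/\gamma}|v|)^{\lambda_*}\big),\qquad t>0,\ v\in\R^d.
\end{equation}

\textbf{B}. If moreover $\int e^{\sigma|v|^\lambda}f_0(dv)<\infty$ for some $\sigma>0$ and $\lambda\in(0,2]$, then
\begin{equation}\label{upB}
|\nabla^qf_t(v)|\le C\,\Theta_t\,\ell_t^{-q}\,e^{-c|v|^\lambda},\qquad t>0,\ v\in\R^d.
\end{equation}
\end{theorem}

Both the rate in time and the order of the decay in velocity are optimal.

\begin{theorem}\label{Lower}
Assume $(H)$ and let $(f_t)$ be a weak solution satisfying (\ref{norm}).

\textbf{A}. If $f_0$ has an atom and moments of all orders, then for every $q\ge0$
\[
\|\nabla^qf_t\|_\infty\ge c\,\Theta_t\,\ell_t^{-q},\qquad t>0.
\]

\textbf{B}. Let $\lambda\ge\frac{2\gamma}{2-\nu}$ and suppose that $\int e^{\sigma|v|^\lambda}f_0(dv)=\infty$ for some $\sigma>0$. Then
$\sup_ve^{c|v|^{\lambda'}}f_t(v)=\infty$ for all $t>0$, $c>0$ and $\lambda'>\lambda$.
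\end{theorem}

In dimension two, therefore, the factor $t^{-\eta}$ of (\ref{bally}) can be replaced, as $t\to0$, by
\[
t^{-3/\nu}|\log t|^{-1/\nu},
\]
and this is the exact order when $f_0$ consists of two atoms. For three atoms not on a line the exact order is $t^{-2/\nu}$. At a fixed time, Theorem \ref{Upper} gives a decay of order $\Lambda=\max\{\lambda,\lambda_*\}$, and no larger order is possible. For $\Lambda<2$ this follows from Theorem \ref{Lower}.B with $f_0$ proportional to $e^{-\sigma|v|^\Lambda}$, and for $\Lambda=2$ it is shown by the Maxwellian. We make no claim about the best constant $c$ in the exponentials. For inverse power forces, where $\nu=\frac2{s-1}$ and $\gamma=\frac{s-5}{s-1}$, the restriction in \cite{B} reads $s>16+\sqrt{193}$, whereas $(H)$ contains all hard potentials $s>5$.

We now compare these statements with other results. For measure initial data in dimension three, Fournier \cite{F1} obtained Besov regularity when $\nu<1$. Morimoto, Wang and Yang \cite{MWY} constructed, for each $t_0>0$, a solution which is in the Schwartz class after time $t_0$, with no rate as $t_0\to0$. For Maxwell molecules, Morimoto and Yang \cite{MY} treated initial data such as two Dirac masses by means of a coercivity estimate which degenerates in time. Our Lemma \ref{Spread} is a sharp form of that idea for hard potentials.

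Maxwellian upper bounds under a cutoff assumption are due to Gamba, Panferov and Villani \cite{GPV}. Without cutoff, a priori $L^\infty$ bounds and polynomial decay are known for classical solutions, with constants which depend on the entropy \cite{S,IMS}. Gamba, Pavlovi\'c and Taskovi\'c \cite{GPT} proved a conditional propagation result for pointwise exponential bounds of order $\lambda<\frac4{2+\nu}$, for $\nu\le1$ and bounded initial data.

The exponent $\lambda_*$ was found by Fournier \cite{F2}. He proved, for $d=3$, that exponential moments of order $\lambda_*$ are created and that those of order $\lambda\le2$ are propagated. He also gave a heuristic argument for the optimality of $\lambda_*$, which Theorem \ref{Lower}.B confirms. Interpolation between \cite{MWY} and \cite{F2} gives pointwise exponential decay at a fixed positive time for the solutions built in \cite{MWY}, but no information as $t\to0$.

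Theorem \ref{Upper} follows from moment estimates and from the next result, which turns a bound on the tails into a pointwise bound without any loss in $t$. We set $I_t=[t-\tau/2,t]$.

\begin{theorem}\label{Tail}
Under the hypotheses of Theorem \ref{Upper}.A, $f_t$ has a smooth density and $\|\nabla^qf_t\|_\infty\le C\Theta_t\ell_t^{-q}$. Moreover, with $\kappa=\frac{\nu}{4\nu+16d}$,
\begin{equation}\label{tail}
|\nabla^qf_t(v)|\le C\,\Theta_t\,\ell_t^{-q}\sup_{s\in I_t}f_s\big(|x|\ge|v|/4\big)^\kappa,\qquad|v|\ge2.
\end{equation}
\end{theorem}

The scales (\ref{scales}) have a simple heuristic explanation. A grazing collision with $a$ moves $v$ orthogonally to $v-a$. If $f_0$ is carried by a line, an atom therefore spreads over a distance $t^{1/\nu}$ in the $d-1$ transversal directions. To spread along the line it uses partners which have left the line. Those at distance about $h$ have mass $th^{-\nu}$ and act with strength $h^\nu$. Each of the $\log(1/t)$ dyadic scales between $t^{1/\nu}$ and $1$ thus contributes the same amount $t$. The total is $\eps_t$, and the longitudinal width is $\ell_t$.

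The proof does not use Malliavin calculus. We apply De Giorgi's iteration directly to a convolution $\rho_\delta*f_t$ of the given solution, with constants independent of $\delta$. This is possible because convolution with a radial function almost commutes with a collision, see (\ref{bob}). A positive kernel $\rho$ gives the bound on $f_t$, and an oscillating kernel gives the bounds on the derivatives. De Giorgi's method has been used for function solutions of the Boltzmann equation in \cite{IS,AMSY,OS}, among others. The Fourier identity behind our coercivity estimate comes from \cite{ADVW}.

Section 2 collects the preliminary results and proves the estimate which produces the logarithm. Theorems \ref{Tail} and \ref{Upper} are proved in Section 3, and Theorem \ref{Lower} in Section 4. The two appendices contain the proofs of the level set criterion and of the moment estimates.

\section{Preliminary results}

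\subsection{One collision}

For fixed $a$ and $\theta$ we set $T\phi(v)=\E\phi(v')$, and we denote by $T^*$ the adjoint, acting on measures and on functions. Take $a$ as the origin. The spherical mean $S\phi(u)=\E\phi(c_\theta u+s_\theta|u|n)$ is symmetric in $L^2(\R^d)$, and it commutes with dilations and with multiplication by radial functions. By (\ref{coll}),
\begin{equation}\label{TS}
T\phi(u)=(S\phi)(c_\theta u),\qquad T^*\phi(u)=c_\theta^{-d}(S\phi)(u/c_\theta),\qquad\int T\phi=c_\theta^{-d}\int\phi .
\end{equation}
Let $|u\wedge\xi|^2=|u|^2|\xi|^2-(u\cdot\xi)^2$, and let $\omega$ be a coordinate of a uniform point of $\mathbb S^{d-2}$. Then
\begin{equation}\label{law}
|u|\,n\cdot\xi\ \text{ has the same law as }\ |u\wedge\xi|\,\omega .
\end{equation}
This is symmetric in $u$ and $\xi$. With $\hat\mu(\xi)=\int e^{-i\xi\cdot u}\mu(du)$, we obtain Bobylev's identity \cite{Bo} and, from it, a commutation rule:
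\begin{equation}\label{bob}
\widehat{T^*\mu}=T\hat\mu,\qquad \rho_\delta*T^*\mu=T^*(\rho_{\delta/c_\theta}*\mu)\quad\text{for radial }\rho .
\end{equation}
Here and below $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$. The second identity holds because $T\hat\mu(\xi)$ only involves points of modulus $c_\theta|\xi|$. By translation it is valid for every $a$.

We have $|v'-v|=s_\theta|u|$ and $\E(v'-v)=-s_\theta^2u$. The points of the segment $[v,v']$ are at distance between $|u|/\sqrt2$ and $|u|$ from $a$. By $(H)$,
\begin{equation}\label{ang}
\int b(\theta)\min\{1,A\theta^2\}\,d\theta\le CA^{\nu/2},\qquad A\ge0 .
\end{equation}
If $|\nabla^j\phi|\le h^{-j}$ for $j=0,1,2$, Taylor's formula therefore gives
\begin{equation}\label{taylor}
|T\phi-\phi|(v)\le C\theta^2\Big(1+\frac{|u|}h\Big)^2,\qquad
\int b(\theta)|T\phi-\phi|(v)\,d\theta\le C\Big(1+\frac{|u|}h\Big)^\nu .
\end{equation}

\subsection{Moments}

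Let $m_p(t)=\int|v|^pf_t(dv)$. The following statements are essentially those of \cite{LM} and, for $d=3$, of \cite{F2}. We need them for every weak solution and in every dimension, so we prove them in Section 6.

\begin{proposition}\label{Mom}
\textbf{A}. For $p\ge2$ one has $m_p(t)\le C\tau^{-(p-2)/\gamma}$. If $f_0$ has moments of all orders, each $m_p$ is bounded on $[0,\infty)$.

\textbf{B}. One has $f_t(|v|\ge R)\le C\exp(-c(\tau^{1/\gamma}R)^{\lambda_*})$ for all $t,R>0$.

\textbf{C}. Under the hypothesis of Theorem \ref{Upper}.B, $f_t(|v|\ge R)\le Ce^{-cR^\lambda}$ for all $t,R>0$.
\end{proposition}

Set $\bar m(s)=\int\la a\ra^{\gamma+\nu}f_s(da)$ and $\beta=\min\{1,\frac{2-\nu}\gamma\}$. By point \textbf{A},
\begin{equation}\label{mbar}
\int_s^{s'}\bar m\le C(s'-s)^\beta\qquad\text{for }0\le s\le s'\le s+1 .
\end{equation}
In view of (\ref{taylor}), we may then write (\ref{weak}) as
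\begin{equation}\label{gen}
\frac d{ds}\int\phi\,df_s=\int L_s\phi\,df_s,\qquad
L_s\phi(v)=\int f_s(da)\,|v-a|^\gamma\int b(\theta)(T\phi-\phi)(v)\,d\theta .
\end{equation}
Let $\phi\ge0$ be supported in a fixed ball, with $|\nabla^j\phi|\le Ch^{-j}$ for $j\le2$ and some $h\le1$. Since $L_s\phi\ge0$ outside the support, (\ref{taylor}) gives
\begin{equation}\label{low}
L_s\phi\ge-Ch^{-\nu}\bar m(s)\qquad\text{on }\R^d.
\end{equation}
In particular, for $|p|\le R$ and $0\le s\le s'\le s+1$,
\begin{equation}\label{pers}
f_{s'}(B(p,r))\ge f_s(B(p,r/2))-C_{r,R}(s'-s)^\beta .
\end{equation}

\subsection{The solution leaves every line}

\begin{lemma}\label{Spread}
There exist $0<r_0\le1\le R_0$ such that, with $A_x=\{a:|a|\le R_0,\ |a-x|\ge r_0\}$, one has for all $t>0$ and $x,\xi\in\R^d$
\begin{equation}\label{spread}
f_t(A_x)\ge c,\qquad
\Psi_t(x,\xi):=\int_{A_x}|\xi\wedge(a-x)|^\nu f_t(da)\ge c\,\eps_t|\xi|^\nu .
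\end{equation}
\end{lemma}

\textbf{Proof. Step 1}. We claim that there are $r_0,R_0$ and $\tau_0\le1$ with the following property. For each $t>0$, with $\sigma=\min\{t,\tau_0\}$, there are points $p_1,p_2$ such that $|p_1-p_2|\ge100r_0$, $B(p_i,3r_0)\subset B(0,R_0)$ and
\begin{equation}\label{two}
f_s(B(p_i,r_0))\ge c_0>0\qquad\text{for }s\in[t-\sigma,t],\ i=1,2 .
\end{equation}
By (\ref{pers}) it suffices to find, for each single time $s\ge0$, two such points with $f_s(B(p_i,r_0/2))\ge c$. Take two points of the support of $f_0$, and take $r_0\le10^{-3}$ so that their distance is at least $100r_0$. By (\ref{pers}) they work on some interval $[0,s_0]$.

Let $s\ge s_0$. By (\ref{norm}) and a covering argument, some ball $B(p_1,r_0/2)$ with $|p_1|\le2$ has mass at least $c$. We have $\int|v-p_1|^2df_s\ge1$ and $m_4(s)\le C$. By the Cauchy--Schwarz inequality, the set $\{|v-p_1|\ge\frac12,\ |v|\le R\}$ has mass at least $c$ for a fixed large $R$. Covering this set gives $p_2$.

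The claim remains true if $\tau_0$ is decreased, and we will use this freedom below.

\textbf{Step 2}. Let $|\xi|=1$ and $\Delta=x+\R\xi$, so that $|\xi\wedge(a-x)|=\mathrm{dist}(a,\Delta)$. We label the points so that $|p_1-x|\ge50r_0$. Then $B(p_1,3r_0)\subset A_x$, which proves $f_t(A_x)\ge c$. If $\mathrm{dist}(p_i,\Delta)\ge2r_0$ for some $i$, then $\Psi_t(x,\xi)\ge c_0r_0^\nu$ and we are done. So we assume that both points are within $2r_0$ of $\Delta$.

Choose a unit vector $e\perp\xi$ and set $y(v)=(v-x)\cdot e$. For $v\in B(p_1,r_0)$ and $a\in B(p_2,r_0)$ we have $|u|\ge98r_0$ and $|u\cdot e|\le6r_0$. By (\ref{law}) the event $|n\cdot e|\ge\frac14$ has probability at least $c$. On this event $|y(v')-y(v)|\ge s_\theta|u|/8$, by (\ref{coll}). Hence there are $K$ and $h_0\le1$ such that, on this event,
\begin{equation}\label{jump}
|y(v')-y(v)|\ge4h,\quad|v'-v|\le r_0\qquad\text{if }h\le h_0\text{ and }Kh\le\theta\le2Kh .
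\end{equation}

\textbf{Step 3}. We prove that
\begin{equation}\label{dyad}
f_t\big(A_x\cap\{|y|\ge h\}\big)\ge c\,\sigma h^{-\nu}\qquad\text{for }\sigma^{\beta/(2\nu)}\le h\le h_0 .
\end{equation}
Take a smooth function $0\le\zeta\le1$ with $|\nabla^j\zeta|\le Ch^{-j}$ for $j\le2$, equal to $1$ on $B(p_1,2r_0)\cap\{|y|\ge2h\}$ and to $0$ outside $B(p_1,3r_0)\cap\{|y|\ge h\}$. By (\ref{low}), $L_s\zeta\ge-C_1h^{-\nu}\bar m(s)$. For $s\in[t-\sigma,t]$ put
\[
k(s)=C_1h^{-\nu}\int_s^t\bar m,\qquad Y(s)=\int(\zeta-k(s))_+^3\,df_s .
\]
By (\ref{mbar}), $0\le k\le C\sigma^{\beta/2}\le\frac14$ if $\tau_0$ is small. Let $D(z,z')=(z')_+^3-z_+^3-3z_+^2(z'-z)$, which is nonnegative by convexity. Since $(\partial_s+L_s)(\zeta-k)\ge0$, we obtain
\[
Y'(s)\ge\iint f_s(dv)f_s(da)\,|u|^\gamma\int b(\theta)\,\E D\big(\zeta(v)-k,\zeta(v')-k\big)\,d\theta\ge0 .
\]
If $v\in B(p_1,r_0)$ and $\zeta(v)\le\frac12$, then $|y(v)|\le2h$. The collisions in (\ref{jump}) then give $\zeta(v')=1$, and so $D\ge c$. Consequently
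\[
Y'(s)\ge ch^{-\nu}f_s\big(B(p_1,r_0)\cap\{\zeta\le\tfrac12\}\big),
\qquad\text{while}\qquad Y(s)\ge4^{-3}f_s(\zeta>\tfrac12).
\]
By (\ref{two}), either $Y(s)\ge c$ at some time $s$, or $Y'\ge ch^{-\nu}$ on the whole interval. As $Y$ is nondecreasing and $\sigma h^{-\nu}\le1$, in both cases $Y(t)\ge c\sigma h^{-\nu}$. This implies (\ref{dyad}).

\textbf{Step 4}. We multiply (\ref{dyad}) by $\nu h^{\nu-1}$ and integrate in $h$. For $\tau_0$ small this gives
\[
\Psi_t(x,\xi)\ge c\,\sigma\log\big(h_0\sigma^{-\beta/(2\nu)}\big)\ge c\,\tau\log(e/\tau).
\]
Suppose finally that $f_0$ is not carried by a line, and choose three points of its support which are not on a line. Decreasing $r_0$ and increasing $R_0$ only enlarges $A_x$. We may thus assume that the three balls of radius $2r_0$ around these points lie in $B(0,R_0)$ and that no line meets all of them. Then (\ref{pers}) gives $\Psi_t(x,\xi)\ge c$ for $t$ below some $t_0>0$. For $t\ge t_0$ the previous bound suffices. $\square$

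\subsection{A criterion based on level sets}

Fix a real radial Schwartz function $\rho$, a time $t>0$ and $\delta\in(0,1]$. Set $g_s=\rho_\delta*f_s$. For a signed measure $\mu$ with moments of all orders we write $\rho_\delta*L_s^*\mu(x)=\int L_s[\rho_\delta(x-\cdot)]\,d\mu$, so that $\partial_sg_s=\rho_\delta*L_s^*f_s$.

Given $M>0$, we say that $(A_M)$ holds if for every $s\in I_t$ there is such a measure $\mu_s$ with
\[
(A_M)\qquad\rho_\delta*\mu_s=g_s,\qquad\sup_x|\mu_s|(B(x,\delta))\le M\delta^d,\qquad
\|\rho_\delta*L_s^*(f_s-\mu_s)\|_\infty\le M .
\]
We also fix a smooth function $0\le\chi\le1$ which equals $1$ on $B(0,\frac12)$ and vanishes outside $B(0,1)$.

\begin{proposition}\label{Crit}
Assume $(A_M)$. The constants below depend on $\rho$, but not on $t,\delta,M,\eta,R$.

\textbf{A}. Let $\eta\in(0,1]$, and let either $\psi=0$ or $\psi=\chi(\cdot/R)$ with $R\ge1$. There is $c_*>0$ such that
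\begin{equation}\label{small}
\frac{\Theta_t}\tau\int_{I_t}\int\la x\ra^\gamma(g_s-M\psi)_+\,dx\,ds\le c_*\eta^{1+4d/\nu}M
\end{equation}
implies $g_t\le\eta M+M\psi$.

\textbf{B}. Suppose that $\hat\rho=0$ on $B(0,\frac12)$ and that $\delta\le\ell_t$. Set $\eta=(\delta/\ell_t)^{\nu/6}$. For every $N\ge0$ there is $C_N$ such that $M\ge C_N\Theta_t\eta^N$ implies $\|g_t\|_\infty\le\eta M$.
\end{proposition}

The proof is given in Section 5. We will often use that $\tau\le\eps_t\le1$, that $\ell_t\le1\le\Theta_t$, and that $\eps_s,\ell_s,\Theta_s$ are comparable to $\eps_t,\ell_t,\Theta_t$ for $s\in I_t$.

\section{Proof of Theorems \ref{Tail} and \ref{Upper}}

\textbf{Proof of Theorem \ref{Tail}. Step 1: the uniform bound}. Let $\rho$ be the standard Gaussian density. Since $\Theta_s\ge1$, the number $N_\delta=\sup_{s>0}\|g_s\|_\infty/\Theta_s$ is finite. We have $f_s(B(x,\delta))\le C\delta^dg_s(x)$. So for every $t$, $(A_M)$ holds with $\mu_s=f_s$ and $M=C_1N_\delta\Theta_t$, for some $C_1\ge1$.

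Take $\psi=0$ and $\eta=1/(2C_1)$. The left side of (\ref{small}) is at most $C\Theta_t$, so (\ref{small}) holds as soon as $N_\delta$ exceeds a constant $N_0$ independent of $\delta$. In that case Proposition \ref{Crit} gives $g_t\le\frac12N_\delta\Theta_t$ for all $t$, which contradicts the definition of $N_\delta$. Hence $N_\delta\le N_0$. Letting $\delta\to0$, we find that $f_t$ has a density and
\begin{equation}\label{sup}
\|f_t\|_\infty\le N_0\Theta_t .
\end{equation}

\textbf{Step 2: the tails}. Let $R\ge1$ and $P=\sup_{s\in I_t}f_s(|x|\ge R/2)$. We keep the same $\rho$ and take $\psi=\chi(\cdot/R)$. We choose $M=C\Theta_t$ so large that $(A_M)$ holds and $g_s\le M$ on $I_t$. By the Cauchy--Schwarz inequality and $\gamma\le1$,
\[
\int\la x\ra^\gamma(g_s-M\psi)_+\le\int_{|x|\ge R/2}\la x\ra^\gamma g_s\le C\Big(\int_{|x|\ge R/2}g_s\Big)^{1/2}.
\]
Since $g_s\to f_s$ in $L^1$, condition (\ref{small}) holds for small $\delta$ whenever $1\ge\eta^{1+4d/\nu}>CP^{1/2}$. If there is no such $\eta$ we use (\ref{sup}). In both cases
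\begin{equation}\label{suptail}
f_t\le C\Theta_tP^{2\kappa}\qquad\text{almost everywhere on }\{|x|\ge R\}.
\end{equation}

\textbf{Step 3: low frequencies}. Let $\varphi$ be a real radial Schwartz function with $\hat\varphi=1$ on $B(0,1)$ and $\hat\varphi=0$ outside $B(0,2)$. From now on $\rho=\varphi-\varphi_2$, so that $\hat\rho$ is supported in $\{\frac12\le|\xi|\le2\}$. Fix $s>0$ and set
\[
f^\flat=\varphi_{32\delta}*f_s,\qquad\mu_s=f_s-f^\flat .
\]
The Schwartz function $f^\flat$ has its spectrum in $\{|\xi|\le\frac1{16\delta}\}$, so $\rho_\delta*\mu_s=g_s$. We claim that
\begin{equation}\label{source}
\|\rho_\delta*L_s^*f^\flat\|_\infty\le C\delta^\gamma\|\mu_s\|_\infty .
\end{equation}
In the definition of $L_s$ we split $|u|^\gamma=\Phi^\flat(u)+\Phi^\sharp(u)$, with $\Phi^\flat=\varphi_{32\delta}*|\cdot|^\gamma$. For each $a$, the function $\Phi^\flat(\cdot-a)f^\flat$ has its spectrum in $\{|\xi|\le\frac1{8\delta}\}$. Its convolutions with $\rho_\delta$ and with $\rho_{\delta/c_\theta}$ vanish, so by (\ref{bob}) the part $\Phi^\flat$ contributes nothing. Thus
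\begin{gather*}
\rho_\delta*L_s^*f^\flat(x)=\iint K(x,v,a)f^\flat(v)f_s(a)\,dv\,da,\\
K(x,v,a)=\Phi^\sharp(u)\int b(\theta)\,\E\big(\rho_\delta(x-v')-\rho_\delta(x-v)\big)\,d\theta .
\end{gather*}
All moments of $\varphi$ of positive order vanish. By Taylor's formula and scaling, $|\Phi^\sharp(u)|\le C_N\delta^\gamma\la u/\delta\ra^{-N}$ for every $N$. Together with (\ref{taylor}) this gives
\[
|K(x,v,a)|\le C\delta^{\gamma-d}\la u/\delta\ra^{-d-1}.
\]
Now write $f_s(a)=f^\flat(a)+\mu_s(a)$. The first term contributes zero. Indeed, for fixed $u,\theta,n$ the difference $v'-v$ is constant, and $v\mapsto f^\flat(v)f^\flat(v-u)$ has its spectrum in $\{|\xi|\le\frac1{8\delta}\}$, so the integral in $v$ vanishes. The second term contributes at most $C\delta^\gamma\|\mu_s\|_\infty\|f^\flat\|_1$. This proves (\ref{source}).

\textbf{Step 4: derivatives}. We show that for arbitrarily large $\alpha$
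\begin{equation}\label{besov}
\|f_t-\varphi_\delta*f_t\|_\infty\le C_\alpha\Theta_t(\delta/\ell_t)^\alpha\qquad\text{for all }t,\delta>0 .
\end{equation}
For $\alpha=0$ this follows from (\ref{sup}). Assume it for some $\alpha$, and let $\delta\le\ell_t$. By Step 3, $(A_M)$ holds with $M=C\Theta_t(\delta/\ell_t)^\alpha$ for every sufficiently large $C$. Proposition \ref{Crit}.B, with $N=6\alpha/\nu$, gives
\begin{equation}\label{piece}
\|\rho_\delta*f_t\|_\infty\le C\Theta_t(\delta/\ell_t)^{\alpha+\nu/6}.
\end{equation}
Since $f_t-\varphi_\delta*f_t=\sum_{j\ge1}\rho_{2^{-j}\delta}*f_t$, we obtain (\ref{besov}) with $\alpha+\nu/6$ for $\delta\le\ell_t$. For $\delta>\ell_t$ it follows from (\ref{sup}). This completes the induction.

Take $\alpha>q$. By Bernstein's inequality and (\ref{piece}),
\[
\|\nabla^qf_t\|_\infty\le C\ell_t^{-q}\|f_t\|_\infty+C\sum_{j\ge1}(2^{-j}\ell_t)^{-q}\|\rho_{2^{-j}\ell_t}*f_t\|_\infty\le C\Theta_t\ell_t^{-q}.
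\]
In particular $f_t$ is smooth. Finally let $|v|\ge2$ and $F(z)=f_t(v+\ell_tz)/\Theta_t$. All derivatives of $F$ are bounded by constants. By (\ref{suptail}) with $R=|v|/2$, we have $F\le CP^{2\kappa}$ on the unit ball $B$. The interpolation inequality $|\nabla^qF(0)|\le C\|F\|_{L^\infty(B)}^{1/2}\|F\|_{C^{2q}(B)}^{1/2}$ gives (\ref{tail}). $\square$

\textbf{Proof of Theorem \ref{Upper}}. For $|v|\le2$ use the uniform bound of Theorem \ref{Tail}. For $|v|\ge2$ insert points \textbf{B} and \textbf{C} of Proposition \ref{Mom} in (\ref{tail}). $\square$

\section{Proof of Theorem \ref{Lower}}

\textbf{Proof of A}. Let $p$ be an atom of $f_0$. We use orthonormal coordinates $v-p=(v_1,v_\perp)\in\R\times\R^{d-1}$. If $f_0$ is carried by a line, we choose them so that this line is $\{v_\perp=0\}$.

\textbf{Step 1}. It suffices to find $h_1\le C\ell_t$ and $h_2\le C\tau^{1/\nu}$ such that
\begin{equation}\label{box}
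f_t(|v_1|\le h_1,\ |v_\perp|\le h_2)\ge c .
\end{equation}
Indeed, on $\R$ one has $\|F\|_\infty\le C\|F\|_1^{q/(q+1)}\|F^{(q)}\|_\infty^{1/(q+1)}$. We apply this in the variable $v_1$ and then use H\"older's inequality in $v_\perp$. From (\ref{box}) we get
\[
c\le Ch_1\big(h_2^{d-1}\|\partial_1^qf_t\|_\infty\big)^{1/(q+1)},
\]
which is the assertion. For $t$ bounded away from $0$, (\ref{box}) follows from (\ref{norm}). So we assume that $t$ is small.

If $f_0$ is not carried by a line, take $h_1=h_2=Kt^{1/\nu}$ and $\phi=\chi((\cdot-p)/h_1)$. Since $\bar m$ is bounded, (\ref{low}) gives $\int\phi\,df_t\ge f_0(\{p\})-CK^{-\nu}$. This proves (\ref{box}) for $K$ large. In the remaining steps $f_0$ is carried by a line.

\textbf{Step 2}. We show that
\begin{equation}\label{trans}
\int\la a\ra^\gamma|a_\perp|^\nu f_s(da)\le C\eps_t\qquad\text{for }s\le t .
\end{equation}
All moments are bounded, so (\ref{gen}) extends to test functions with polynomial growth. We use $\la v\ra^\gamma(1-\chi(0,v_\perp/h))$, for $h\le1$, and $\la v\ra^\gamma|v_\perp|^2$. Both vanish on the support of $f_0$. The proof of (\ref{taylor}) applies to them, with an additional polynomial factor in $v$ and $a$. We obtain
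\[
\int_{|a_\perp|\ge h}\la a\ra^\gamma f_s(da)\le C\min\{1,th^{-\nu}\},\qquad
\int\la a\ra^\gamma|a_\perp|^2f_s(da)\le Ct .
\]
Integrating the first bound against $\nu h^{\nu-1}dh$ on $(0,1)$, and using the second on $\{|a_\perp|\ge1\}$, gives (\ref{trans}).

\textbf{Step 3}. Take $h_1=K^2\ell_t$ and $h_2=Kt^{1/\nu}$, with $K\ge1$ and $t$ so small that $h_1\le h_2\le1$. Let $\phi(v)=\chi(v_1/h_1,v_\perp/h_2)$. In the rescaled coordinates, the jump (\ref{coll}) is the sum of a deterministic vector of length at most $\theta^2|u|/h_1$ and of a centered random vector. By (\ref{law}) we have $|u||n_1|\le|u_\perp|$, so the random vector has length at most $\theta(|u_\perp|/h_1+|u|/h_2)$. By Taylor's formula and (\ref{ang}),
\[
\int b(\theta)|T\phi-\phi|(v)\,d\theta\le C\Big(\frac{|u|^{\nu/2}}{h_1^{\nu/2}}+\frac{|u_\perp|^\nu}{h_1^\nu}+\frac{|u|^\nu}{h_2^\nu}\Big).
\]
On the support of $\phi$ we have $|u|\le C\la a\ra$ and $|u_\perp|\le|a_\perp|+h_2$, and elsewhere $L_s\phi\ge0$. Using (\ref{trans}), $h_1^\nu=K^{2\nu}t\eps_t$ and $\eps_t\ge t$, we find for $s\le t$
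\[
L_s\phi\ge-C\Big(h_1^{-\nu/2}+\frac{\eps_t+h_2^\nu}{h_1^\nu}+h_2^{-\nu}\Big)\ge-\frac{C}{K^\nu t}.
\]
Again $\int\phi\,df_t\ge f_0(\{p\})-CK^{-\nu}$, and (\ref{box}) follows for $K$ large.

\textbf{Proof of B}. Let $A=2^\lambda\sigma+1$. By hypothesis there are arbitrarily large dyadic numbers $R$ with $f_0(R\le|v|\le2R)\ge e^{-AR^\lambda}$. Let $\zeta=\zeta_0(\cdot/R)$, where $0\le\zeta_0\le1$ is smooth, equals $1$ on $\{1\le|v|\le2\}$ and is supported in $\{\frac12\le|v|\le3\}$. For $N\ge1$ set $\phi=e^{N\zeta}$.

Outside the support of $\zeta$ we have $L_s\phi\ge0$. On the support $|u|\le CR\la a\ra$, and Jensen's inequality and (\ref{taylor}) give
\[
T\phi-\phi\ge\phi\,\big(e^{N(T\zeta-\zeta)}-1\big)\ge-\phi\min\{1,CN\theta^2\la a\ra^2\}.
\]
Hence $L_s\phi\ge-CR^\gamma N^{\nu/2}\bar m(s)\phi$ everywhere. By Gronwall's lemma and (\ref{mbar}),
\[
1+e^Nf_t(|v|\ge R/2)\ge\int\phi\,df_t\ge\exp\big(N-C_tR^\gamma N^{\nu/2}-AR^\lambda\big).
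\]
Take $N=KR^\lambda$. Since $\gamma+\lambda\nu/2\le\lambda$, we obtain
\[
f_t(|v|\ge R/2)\ge e^{-(C_tK^{\nu/2}+A)R^\lambda}-e^{-KR^\lambda}.
\]
As $\nu<2$, we may choose $K>C_tK^{\nu/2}+A$. Then $f_t(|v|\ge R/2)\ge e^{-KR^\lambda}$ for arbitrarily large $R$. This excludes any bound $f_t(v)\le Ce^{-c|v|^{\lambda'}}$ with $\lambda'>\lambda$. $\square$

\section{Appendix 1: The level set criterion}

In this section $x'$ denotes the velocity obtained from $x$ by a collision with $a$.

\subsection{Coercivity}

For a Lipschitz function $w$ with compact support we set $W=\la x\ra^{\gamma/2}w$ and
\[
\cN_t(w)=\int f_t(da)\int b(\theta)\,d\theta\int|x-a|^\gamma\,\E\big(w(x')-w(x)\big)^2dx+\eps_t^{-1}\|W\|_2^2 .
\]

\begin{lemma}\label{Coer}
\textbf{A}. One has $\|W\|_2^2\le C\tau\big(\Theta_t|\{w\ne0\}|\big)^{\nu/d}\cN_t(w)$.

\textbf{B}. Let $\pi$ be a fixed probability density in the Schwartz class. If $\int\pi_\delta(y)1_{\{w(x-y)=0\}}dy\ge p>0$ for every $x$, then
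$\|W\|_2^2\le Cp^{-1}\tau(\delta/\ell_t)^\nu\cN_t(w)$.
\end{lemma}

\textbf{Proof}. Write $\cE_a(H)=\int b(\theta)\,d\theta\int\E|H(x')-H(x)|^2dx$.

\textbf{Step 1}. For any two points $a,z$ we claim that
\begin{equation}\label{twocent}
\int|\xi\wedge(a-z)|^\nu|\hat H(\xi)|^2d\xi\le C\big(\cE_a(H)+\cE_z(H)+\|H\|_2^2\big).
\end{equation}
We may assume $z=0$. For the center $0$, (\ref{TS}) gives
\[
\int\E|H(x')-H(x)|^2dx=(1+c_\theta^{-d})\|H\|_2^2-2\,\mathrm{Re}\la TH,H\ra .
\]
By (\ref{bob}) and Plancherel's formula, $(2\pi)^d\cE_0(H)=\cE_0(\hat H)$, as in \cite{ADVW}. Applied to $H(\cdot+a)$, this identity becomes
\[
(2\pi)^d\cE_a(H)=\int b(\theta)\,d\theta\int\E\big|\hat H(\xi')-e^{ia\cdot(\xi-\xi')}\hat H(\xi)\big|^2d\xi,
\]
where $\xi'$ results from a collision of $\xi$ with $0$. By the triangle inequality,
\[
\int|\hat H(\xi)|^2\int b(\theta)\,\E|1-e^{ia\cdot(\xi-\xi')}|^2d\theta\,d\xi\le C\big(\cE_a(H)+\cE_0(H)\big).
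\]
Suppose that $|\xi\wedge a|\ge1$ and $\theta\le1/|\xi\wedge a|$. By (\ref{law}),
\[
\E|1-e^{ia\cdot(\xi-\xi')}|^2=2-2\cos(s_\theta^2\,a\cdot\xi)\,\E\cos(s_\theta c_\theta|\xi\wedge a|\,\omega)\ge c\,\theta^2|\xi\wedge a|^2 .
\]
The integral over these $\theta$ is at least $c|\xi\wedge a|^\nu$, and (\ref{twocent}) follows.

\textbf{Step 2}. If $H$ is supported in $B(z,r)$, we claim that
\begin{equation}\label{virt}
\cE_z(H)\le Cr^\nu\int|\xi|^\nu|\hat H|^2d\xi .
\end{equation}
Only points $x\in B(z,2r)$ contribute to $\cE_z(H)$. For them the path $\theta\mapsto x'$ has speed at most $r$. Integrating along this path and using (\ref{TS}), we find for every $G\in H^1(\R^d)$
\[
\int_{B(z,2r)}\E|G(x')-G(x)|^2dx\le C\min\{\theta^2r^2\|\nabla G\|_2^2,\ \|G\|_2^2\}.
\]
We apply the first bound to the frequencies of $H$ below $1/(\theta r)$ and the second to the others. The result is at most $C\int\min\{1,\theta^2r^2|\xi|^2\}|\hat H|^2d\xi$, and (\ref{ang}) gives (\ref{virt}).

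\textbf{Step 3}. Let $r=(c_1\eps_t)^{1/\nu}\le r_0/2$, where $c_1$ will be chosen small. Take finitely many smooth functions with $\sum_{j\ge0}\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le Cr^{-2}$. We require that $\chi_0=0$ on $B(0,2R_0)$, that $\chi_0=1$ outside $B(0,3R_0)$, and that each $\chi_j$ with $j\ge1$ be supported in a ball $B(x_j,r)$. Put
\[
W_j=\chi_jW,\qquad A^0=\{|a|\le R_0\},\qquad A^j=A_{x_j}\quad(j\ge1).
\]
Let $\Gamma$ be the vector with components $\Gamma_j=\la x\ra^{\gamma/2}\chi_j$. Then
\[
W_j(x')-W_j(x)=\Gamma_j(x)\big(w(x')-w(x)\big)+w(x')\big(\Gamma_j(x')-\Gamma_j(x)\big).
\]
By the conditions on the supports, $\sum_j1_{A^j}(a)\Gamma_j(x)^2\le C|x-a|^\gamma$. Moreover $|\Gamma|=\la x\ra^{\gamma/2}$ and $|\nabla\Gamma|\le Cr^{-1}\la x\ra^{\gamma/2-1}$. For $|a|\le R_0$ the values of $\la\cdot\ra$ on the segment $[x,x']$ are comparable, so
\[
|\Gamma(x')-\Gamma(x)|^2\le C\la x'\ra^\gamma\min\{1,\theta^2r^{-2}\}.
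\]
With (\ref{TS}) and (\ref{ang}) we obtain
\begin{equation}\label{loc}
\sum_{j\ge0}\int_{A^j}\cE_a(W_j)f_t(da)\le C\cN_t(w)+Cr^{-\nu}\|W\|_2^2 .
\end{equation}
Since $f_t(A^0)\ge c$, we can choose $x_0\in A^0$ with $\cE_{x_0}(W_0)\le C\int_{A^0}\cE_a(W_0)f_t(da)$.

For each $j\ge0$, apply (\ref{twocent}) with $H=W_j$ and $z=x_j$, and integrate over $a\in A_{x_j}$ with respect to $f_t$. The left side becomes $\int\Psi_t(x_j,\xi)|\hat W_j|^2d\xi$. For $j\ge1$, (\ref{virt}) and (\ref{spread}) show that $\cE_{x_j}(W_j)$ is at most $Cc_1$ times this finite quantity. We fix $c_1$ so small that this term is absorbed. Then (\ref{loc}) gives
\begin{equation}\label{main}
\sum_{j\ge0}\int\Psi_t(x_j,\xi)|\hat W_j(\xi)|^2d\xi\le C\cN_t(w).
\end{equation}

\textbf{Step 4: proof of A}. For $\Lambda>0$ consider the compact set $\Sigma=\{\xi:\Psi_t(x_j,\xi)\le\Lambda\}$, and let $\xi_0$ be a point of $\Sigma$ of maximal modulus. By (\ref{spread}), $|\xi_0|\le C(\Lambda/\eps_t)^{1/\nu}$.

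Let $\xi\in\Sigma$. Since $f_t(A_{x_j})\ge c$, there is $a\in A_{x_j}$ such that the unit vector $e$ along $a-x_j$ satisfies $|\xi\wedge e|+|\xi_0\wedge e|\le C\Lambda^{1/\nu}$. Therefore
\[
|\xi\wedge\xi_0|\le|\xi||\xi_0\wedge e|+|\xi_0||\xi\wedge e|\le C|\xi_0|\Lambda^{1/\nu}.
\]
So $\Sigma$ lies in a cylinder of length $2|\xi_0|$ and radius $C\Lambda^{1/\nu}$, and $|\Sigma|\le C_2\Lambda^{d/\nu}\eps_t^{-1/\nu}$.

Choose $\Lambda$ such that $C_2\Lambda^{d/\nu}\eps_t^{-1/\nu}|\{w\ne0\}|=1$. As $|\hat W_j|^2\le|\{w\ne0\}|\,\|W_j\|_2^2$, we get
\[
(2\pi)^d\|W_j\|_2^2\le\|W_j\|_2^2+\Lambda^{-1}\int\Psi_t(x_j,\xi)|\hat W_j|^2d\xi .
\]
We sum over $j$ and use (\ref{main}). Since $\Lambda^{-1}=C\tau(\Theta_t|\{w\ne0\}|)^{\nu/d}$, this proves \textbf{A}.

\textbf{Step 5: proof of B}. The function $W_j$ vanishes wherever $w$ does. Hence
\[
p\|W_j\|_2^2\le\iint\pi_\delta(y)|W_j(x)-W_j(x-y)|^2dx\,dy\le C\delta^\nu\int|\xi|^\nu|\hat W_j|^2d\xi .
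\]
We sum over $j$ and use (\ref{spread}), (\ref{main}) and $\delta^\nu/\eps_t=\tau(\delta/\ell_t)^\nu$. $\square$

\subsection{The energy inequality}

\begin{lemma}\label{Energy}
Assume $(A_M)$, let $\psi$ be as in Proposition \ref{Crit}, and let $0<k\le M$. Then $w=(g_s-k-M\psi)_+$ satisfies, for almost every $s\in I_t$,
\[
\frac d{ds}\|w\|_2^2+\frac12\cN_s(w)\le\frac{CM^2}\tau\int_{\{w>0\}}\la x\ra^\gamma dx .
\]
\end{lemma}

\textbf{Proof}. On $I_t\times\R^d$ the function $g$ is Lipschitz and tends to zero at infinity, uniformly in $s$. So $w$ is Lipschitz with compact support, and $\frac d{ds}\|w\|_2^2=2\la\partial_sg,w\ra$. By $(A_M)$,
\begin{equation}\label{maj}
\int\delta^{-d}\la(x-v)/\delta\ra^{-d-1}|\mu_s|(dv)\le CM .
\end{equation}
In particular $|g|+w\le CM$.

\textbf{Step 1}. Fix $s$ and $a$, and put
\[
\Phi(v)=|v-a|^\gamma,\qquad r(x)=(\delta^2+|x-a|^2)^{1/2},\qquad G=\rho_\delta*(\Phi\mu_s).
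\]
Since $|z^\gamma-1|\le|z-1|$ for $z\ge0$,
\begin{equation}\label{phi}
|\Phi(v)-r(x)^\gamma|\le r(x)^{\gamma-1}(|x-v|+\delta).
\end{equation}
We have $|\rho_{1/c_\theta}-\rho|\le C\theta^2\la\cdot\ra^{-d-2}$. By (\ref{maj}) and (\ref{phi}), $|(\rho_{\delta/c_\theta}-\rho_\delta)*(\Phi\mu_s)|\le C\theta^2Mr^\gamma$. Moreover $|T^*r^\gamma-r^\gamma|\le C\theta^2r^\gamma$ by (\ref{TS}). Thus (\ref{bob}) gives
\begin{equation}\label{comm}
\big|\rho_\delta*(T^*-1)(\Phi\mu_s)-(T^*-1)G\big|\le C\theta^2Mr^\gamma .
\end{equation}
Next consider $G-r^\gamma g=\int\rho_\delta(x-v)(\Phi(v)-r(x)^\gamma)\mu_s(dv)$. By (\ref{maj}) and (\ref{phi}), this function is bounded by $CM\delta r^{\gamma-1}$ and its gradient by $CMr^{\gamma-1}$. We also have $r|\nabla\psi|\le C\la a\ra$. Therefore
\begin{equation}\label{F}
G=r^\gamma(g-k-M\psi)+F\qquad\text{with}\qquad|F|+r|\nabla F|\le CM\la a\ra r^\gamma .
\end{equation}

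\textbf{Step 2}. We estimate $\la G,Tw-w\ra$, writing $w'=w(x')$ and $F'=F(x')$. We have
\[
2(g-k-M\psi)(w'-w)\le2w(w'-w)=w'^2-w^2-(w'-w)^2 .
\]
Hence the first term of (\ref{F}) satisfies
\begin{equation}\label{first}
2\la r^\gamma(g-k-M\psi),Tw-w\ra\le C\theta^2\int r^\gamma w^2-\int r^\gamma\,\E(w'-w)^2 .
\end{equation}
For the second term, expanding the product and using (\ref{TS}) gives the identity
\[
2\la F,Tw-w\ra=-\int\E(F'-F)(w'-w)+\big\la(T^*-T)F+(c_\theta^{-d}-1)F,\ w\big\ra .
\]
By (\ref{F}), $|F'-F|\le C\theta M\la a\ra r^\gamma$. With $a$ as the origin, (\ref{TS}) shows that $(T^*-T)F$ is the spherical mean of $c_\theta^{-d}F(\cdot/c_\theta)-F(c_\theta\,\cdot)$. It is therefore bounded by $C\theta^2M\la a\ra r^\gamma$.

The difference $w'-w$ vanishes unless $w>0$ or $w'>0$, and $r(x)\le\sqrt2\,r(x')$. By Young's inequality and (\ref{TS}),
\begin{equation}\label{second}
2\la F,Tw-w\ra\le\frac12\int r^\gamma\,\E(w'-w)^2+C\theta^2M^2\la a\ra^2\int_{\{w>0\}}r^\gamma .
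\end{equation}

\textbf{Step 3}. We add (\ref{first}) and (\ref{second}), and use (\ref{comm}) and $|x-a|\le r\le C\la a\ra\la x\ra$:
\[
2\la\rho_\delta*(T^*-1)(\Phi\mu_s),w\ra\le-\frac12\int|x-a|^\gamma\,\E(w'-w)^2+C\theta^2M^2\la a\ra^{2+\gamma}\int_{\{w>0\}}\la x\ra^\gamma .
\]
Integrate this against $b(\theta)\,d\theta\,f_s(da)$. The left side becomes $2\la\rho_\delta*L_s^*\mu_s,w\ra$, which by $(A_M)$ differs from $2\la\partial_sg,w\ra$ by at most $CM^2|\{w>0\}|$. On the right side we use $m_{2+\gamma}(s)\le C/\tau$. Finally $\eps_s^{-1}\|W\|_2^2\le C\tau^{-1}M^2\int_{\{w>0\}}\la x\ra^\gamma$, and the lemma follows. $\square$

\subsection{Proof of Proposition \ref{Crit}}

For $0<k\le M$ and $t'\in I_t$ set $w_k=(g_s-k-M\psi)_+$, $W_k=\la x\ra^{\gamma/2}w_k$ and
\[
U(k,t')=\frac1\tau\int_{t'}^tds\int_{\{w_k>0\}}\la x\ra^\gamma dx .
\]
Let $t'<t''<t$. We integrate the inequality of Lemma \ref{Energy} in time and average the initial time over $[t',t'']$. Since $w_k\le CM$, this gives
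\begin{equation}\label{en}
\sup_{[t'',t]}\|w_k\|_2^2+\int_{t''}^t\cN_s(w_k)\,ds\le\frac{C\tau M^2}{t''-t'}\,U(k,t').
\end{equation}
For $k<k'$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
|\{w_{k'}>0\}|\le\frac{\|w_k\|_2^2}{(k'-k)^2},\qquad
U(k',t'')\le\frac1{\tau(k'-k)^2}\int_{t''}^t\|W_k\|_2^2\,ds .
\end{equation}

\textbf{Step 1}. We prove that, for a small constant $c_2$,
\begin{equation}\label{DG}
\Theta_t\,U\Big(\frac{\eta M}2,t-\frac\tau4\Big)\le c_2\eta^{4d/\nu}\quad\Longrightarrow\quad g_t\le\eta M+M\psi .
\end{equation}
Let $k_j=\eta M(1-2^{-j-1})$, $t_j=t-\frac\tau8(1+2^{-j})$ and $U_j=U(k_j,t_j)$. The sequence $U_j$ is nonincreasing. By (\ref{en}) and (\ref{cheb}),
\[
|\{w_{k_{j+1}}>0\}|\le C8^j\eta^{-2}U_j\qquad\text{for }s\in[t_{j+1},t].
\]
We apply Lemma \ref{Coer}.A to $w_{k_{j+1}}$ and use (\ref{en}) and (\ref{cheb}) once more:
\[
U_{j+2}\le C8^j\eta^{-2}\big(8^j\eta^{-2}\Theta_tU_j\big)^{\nu/d}U_{j+1}.
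\]
Since $\nu<d$, the numbers $X_j=\Theta_tU_{2j}$ satisfy $X_{j+1}\le C_3^{j+1}\eta^{-4}X_j^{1+\nu/d}$ for some $C_3>1$. If $X_0\le c_2\eta^{4d/\nu}$ with $c_2$ small, induction gives $X_j\le C_3^{-jd/\nu}X_0\to0$. Thus $g\le\eta M+M\psi$ almost everywhere on $[t-\frac\tau8,t]\times\R^d$, and everywhere on this set by continuity.

\textbf{Step 2: proof of A}. By Markov's inequality, (\ref{small}) with $c_*=c_2/2$ implies the hypothesis of (\ref{DG}).

\textbf{Step 3: proof of B}. Take $\psi=0$. Fix a Schwartz probability density $\pi$ with $\hat\pi$ supported in $B(0,\frac14)$. Then $\pi_\delta*g_s=0$. Let $\eta M/4\le k\le M$ and $p(x)=\int\pi_\delta(y)1_{\{g_s(x-y)\le k\}}dy$. Since $|g_s|\le CM$,
\[
0=\pi_\delta*g_s(x)\ge k(1-p(x))-CMp(x),
\]
and so $p(x)\ge c\eta$. Lemma \ref{Coer}.B and $(\delta/\ell_t)^\nu=\eta^6$ give $\|W_k\|_2^2\le C\tau\eta^5\cN_s(w_k)$.

Fix an integer $J$ with $3J-1-N\ge4d/\nu$. For $0\le i\le J$ set $k_i=\frac{\eta M}4(1+\frac iJ)$ and $t_i=t-\frac\tau2+\frac{i\tau}{4J}$. By (\ref{en}) and (\ref{cheb}), with constants depending on $J$,
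\[
U(k_{i+1},t_{i+1})\le C\eta^3\,U(k_i,t_i).
\]
Since $\int\la x\ra^\gamma|g_s|\le C$, we have $U(k_0,t_0)\le C/(\eta M)$. Hence
\[
\Theta_tU(k_J,t_J)\le C\eta^{3J-1}\Theta_t/M\le CC_N^{-1}\eta^{4d/\nu}.
\]
For $C_N$ large, (\ref{DG}) gives $g_t\le\eta M$. Replacing $\rho$ by $-\rho$ gives $g_t\ge-\eta M$. $\square$

\section{Appendix 2: The moment estimates}

We prove Proposition \ref{Mom}, using only (\ref{weak}), (\ref{norm}) and Section 2.1. Steps 2 and 3 adapt the argument of \cite{F2}, which relies on the method of partial sums of \cite{ACGM}.

Put $z=|v|^2$ and $y=|a|^2$. By (\ref{coll}) and (\ref{law}),
\begin{equation}\label{energies}
|v'|^2=z-s_\theta^2(z-y)+Z,\qquad|a'|^2=y+s_\theta^2(z-y)-Z,
\end{equation}
where $Z$ is a symmetric random variable with $|Z|\le2s_\theta c_\theta\sqrt{zy}$.

\textbf{Step 1: the moments are finite}. Let $\psi$ be smooth and convex, with $\psi=0$ on $[0,1]$ and $\psi'=1$ on $[2,\infty)$. For large $r$ set
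\[
e_r(t)=\int r\psi(|v|^2/r)f_t(dv),\qquad\phi(v)=r\psi(|v|^2/r)-|v|^2 .
\]
The function $\phi\in C_b^2$ is radially nonincreasing, equals $-|v|^2$ for $|v|^2\le r$, and is constant for $|v|^2\ge2r$. By conservation of energy, $e_r(t)=1+\int\phi\,df_t$. For $y\le z$ we have the following four facts.
\begin{itemize}
\item $\cK\phi=0$ if $z\le r/2$.
\item $\cK\phi\le Czy/r$. Indeed, the terms $\mp s_\theta^2(z-y)$ in (\ref{energies}) have a nonpositive effect by convexity, and the effect of $Z$ is at most $C\,\E Z^2/r$.
\item $|\cK\phi|\le Cr(z/r)^{\nu/2}$ if $z\ge r/2$, by (\ref{taylor}).
\item $\cK\phi\le-cr(z/r)^{\nu/2}$ if $z\ge16r$ and $y\le r/16$.
\end{itemize}
To check the last one, note that $|v'|^2\ge2r$, so $\phi(v')=\phi(v)$. If $s_\theta|v|\le\sqrt r/2$, then $|a'|^2\le r$ and $\E\phi(a')-\phi(a)=-s_\theta^2(z-y)$. For the other angles $|a'|\ge s_\theta|v|-|a|\ge|a|$, so $\phi(a')\le\phi(a)$. Integration in $\theta$ gives the claim.

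Since $f_t(y>r/16)\le16/r$, for large $r$ and $z\ge16r$ the fourth bound dominates the third after integration in $a$. On $\{r/2\le z\le16r\}$ we use the second bound. We obtain
\[
e_r'(t)\le-cr^{1+\gamma/2}f_t(z\ge16r)+Cr^{\gamma/2}f_t(z\ge r/2).
\]
For $0\le t_0<t_1$ and $P(r)=\int_{t_0}^{t_1}f_t(z\ge r)\,dt$, it follows that
\[
\sup_{[t_0,t_1]}e_r+cr^{1+\gamma/2}P(16r)\le2e_r(t_0)+Cr^{\gamma/2}P(r/2).
\]
Suppose that $e_r(t_0)=O(r^{-k})$ as $r\to\infty$, for some $k\ge0$. Iterating the last inequality from $P=O(1)$, we obtain $P(r)=O(r^{-k-1-\gamma/2})$, and then $\sup_{[t_0,t_1]}e_r=O(r^{-k})$. In particular, if all moments of $f_0$ are finite, they are locally bounded on $[0,\infty)$, and hence continuous.

The bound on $P$ also shows that $m_p$ is integrable on $[t_0,t_1]$ for $p<2k+2+\gamma$. So $e_r(t)=O(r^{-k-\gamma/3})$ for almost every $t>t_0$. Starting from $k=0$ and repeating the argument, we find that all moments are locally bounded on $(0,\infty)$, whatever $f_0$ is. By truncation, polynomials are admissible test functions for positive times.

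\textbf{Step 2: a Povzner inequality}. Let $j\ge2$ be an integer. By (\ref{energies}) and convexity,
\[
\E|v'|^{2j}\le\tfrac12\sum_\pm(c_\theta|v|\pm s_\theta|a|)^{2j}=\sum_{k=0}^j\binom{2j}{2k}(c_\theta^2z)^{j-k}(s_\theta^2y)^k .
\]
For $1\le k<j$, the substitution $x=s_\theta^2$ and Stirling's formula give
\[
\int b(\theta)c_\theta^{2j-2k}s_\theta^{2k}d\theta\le C\,\frac{\Gamma(j-k+1)\Gamma(k-\frac\nu2)}{\Gamma(j+1-\frac\nu2)}\le\frac{Cj^{\nu/2}}{k\binom jk},
\qquad\binom{2j}{2k}\le C\sqrt k\binom jk^2 .
\]
Moreover $\int b(\theta)(1-c_\theta^{2j}-s_\theta^{2j})\,d\theta\ge cj^{\nu/2}$, because the bracket is at least $c\min\{1,j\theta^2\}$. Hence, with constants independent of $j$,
\[
\cK(|\cdot|^{2j})\le j^{\nu/2}\Big(-c(z^j+y^j)+C\sum_{k=1}^{j-1}\binom jkz^{j-k}y^k\Big).
\]
We insert this in (\ref{weak}). We use the bounds $|v|^\gamma-|a|^\gamma\le|u|^\gamma\le|v|^\gamma+|a|^\gamma$, the log-convexity of $p\mapsto m_p$, and
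\begin{equation}\label{triv}
m_{2j}\le\tfrac12m_{2j+\gamma}+2^{2j/\gamma}.
\end{equation}
The result is
\begin{equation}\label{pov}
m_{2j}'\le j^{\nu/2}\Big(-c_3m_{2j+\gamma}+C^j+C\sum_{1\le k\le j/2}\binom jkm_{2k}m_{2j-2k+\gamma}\Big).
\end{equation}
For fixed $j$, log-convexity and $m_2=1$ give $m_{2k}m_{2j-2k+\gamma}\le m_{2j-2+\gamma}$. They also give $m_p\le m_{p'}^{(p-2)/(p'-2)}$ for $2\le p<p'$. Thus $m_{2j}'\le-c\,m_{2j}^{1+\gamma/(2j-2)}+C_j$. Together with Step 1, this proves \textbf{A} for $p=2j$, and then for all $p\ge2$.

\textbf{Step 3: summation}. For $\lambda\in(0,2]$, $\alpha\in(0,1]$ and $J\ge2$ set
\[
x_j=\frac{\alpha^j}{(j!)^{2/\lambda}},\qquad X=\sum_{j=2}^Jx_jm_{2j},\qquad Y=\sum_{j=2}^Jj^{\nu/2}x_jm_{2j+\gamma}.
\]
The constants below do not depend on $J$ or $\alpha$. For $k\le j/2$ we have $\binom jkx_j\le x_kx_{j-k}$ and $j\le2(j-k)$. So (\ref{pov}) gives
\[
\sum_{j=2}^Jx_jm_{2j}'\le-c_3Y+C(\alpha+X)Y+C\alpha^2(1+m_{2+\gamma}).
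\]
For every $\eta>0$ one has $\alpha^2m_{2+\gamma}\le\eta Y+C_\eta\alpha^2$. Hence there is $\eta_0\in(0,1)$ such that
\begin{equation}\label{sum}
\sum_{j=2}^Jx_jm_{2j}'\le-\frac{c_3}2Y+C\alpha^2\qquad\text{as long as }\alpha+X\le\eta_0 .
\end{equation}
Notice also that if $X(t)\le1$ for all $J$, then Markov's inequality yields
\begin{equation}\label{markov}
f_t(|v|\ge R)\le\min\Big\{1,\ \inf_{j\ge2}\Big(\frac{j^{2/\lambda}}{\alpha R^2}\Big)^j\Big\}\le C\exp\big(-c(\sqrt\alpha\,R)^\lambda\big).
\end{equation}

\textbf{Proof of C}. The hypothesis gives $m_{2j}(0)\le C^j(j!)^{2/\lambda}$, so $X(0)\le C\alpha^2$ for small $\alpha$. By (\ref{triv}), $X\le Y+C\alpha^2$. Thus $X'\le-cX+C\alpha^2$ as long as $\alpha+X\le\eta_0$. For a small fixed $\alpha$, continuity gives $X\le C\alpha^2\le1$ for all times, and (\ref{markov}) applies.

\textbf{Proof of B}. Take $\lambda=\lambda_*$ and $\alpha=(\sigma t)^{2/\gamma}$, with $t\le1$ and $\sigma$ small. By \textbf{A}, $X(t)\to0$ as $t\to0$. We have $x_j'=\frac{2j}{\gamma t}x_j$. Separating the cases where $|v|^\gamma$ is larger or smaller than $Cj^{1-\nu/2}/t$, we find
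\[
\Big(\frac{2j}\gamma+1\Big)\frac{m_{2j}}t\le\frac{c_3}2j^{\nu/2}m_{2j+\gamma}+\frac{Cj}t\Big(\frac{Cj^{1-\nu/2}}t\Big)^{2j/\gamma}.
\]
Since $\frac{2-\nu}\gamma\le\frac2{\lambda_*}$, the product of $x_j$ and the last term is at most $t^{-1}(C\sigma^{2/\gamma})^j$. Summing over $j$ and using (\ref{sum}), we obtain $(tX)'\le C\sigma^{4/\gamma}$ as long as $\alpha+X\le\eta_0$. For small $\sigma$, continuity gives $X\le C\sigma^{4/\gamma}\le1$ on $(0,1]$. Then (\ref{markov}) proves \textbf{B} for $t\le1$. For $t\ge1$ we apply \textbf{C}, with $\lambda=\lambda_*$, to the solution starting from $f_1$. $\square$

\end{document}
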